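\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\renewcommand{\AA}{\mathbb A}\newcommand{\OO}{\mathbb O}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fq}{\mathbb F_q}\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\renewcommand{\gg}{\mathfrak g}\newcommand{\gp}{\mathfrak p}\newcommand{\gq}{\mathfrak q}
\newcommand{\gs}{\mathfrak s}\newcommand{\gU}{\mathfrak U}\newcommand{\gB}{\mathfrak B}
\newcommand{\un}{\check{\mathfrak u}_n(P)}
\newcommand{\Bun}{\on{Bun}}\newcommand{\Bunt}{\widetilde{\on{Bun}}}
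\newcommand{\Gr}{\on{Gr}}\newcommand{\IC}{\on{IC}}\newcommand{\CT}{\on{CT}}
\newcommand{\Loc}{\on{Loc}}\newcommand{\Sym}{\on{Sym}}\newcommand{\Sat}{\on{Sat}}
\newcommand{\Hom}{\on{Hom}}\newcommand{\Rep}{\on{Rep}}\newcommand{\tr}{\on{tr}}
\newcommand{\RG}{\on{R\Gamma}}\newcommand{\pH}{{}^p\!H}
\newcommand{\oX}{\mathring X}
\newcommand{\<}{\langle}\renewcommand{\>}{\rangle}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1}.}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pp}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title[The twisted IC sheaf of Drinfeld's compactification]
{The twisted IC sheaf of Drinfeld's compactification via the
Gindikin--Karpelevich formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a simple simply-connected group $G$, and $X$ a
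smooth projective curve over an algebraically closed field. Lysenko has described,
stratum by stratum, the twisted intersection cohomology sheaf of the Drinfeld
compactification $\Bunt_P$. We give a simpler proof of his theorem. Counting points
of the Zastava space yields an equation between the sheaf and its Verdier dual, whose
only coefficient is the metaplectic Gindikin--Karpelevich integral. For reasons of
weights this equation has at most one solution, and a product of zeta functions
solves it. The proof uses neither the Satake equivalence for $G$ nor convolution or
fusion of sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{}
The geometric Eisenstein series of \cite{BG} are built from the intersection
cohomology sheaf of Drinfeld's compactification $\Bunt_P$. This sheaf was computed in
\cite{BFGM}, following the case $P=B$, $X=\mathbb P^1$ treated in \cite{FFKM}. In the
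metaplectic theory it is replaced by a sheaf $\IC_\zeta$ on a gerbe of roots of the
determinant line bundle. Lysenko (\cite{Ly}, Theorem~4.1) expressed the restriction
of $\IC_\zeta$ to each stratum through the symmetric algebra of $\un$, the nilpotent
radical of the parabolic dual to $P$ in the metaplectic dual group. We reprove this
theorem in the same generality.

\subsubsection{}
In \cite{BFGM} and \cite{Ly} the dual Lie algebra comes from the geometric Satake
equivalence for $G$. One first identifies the top cohomology of the central fibre of
the Zastava space with the enveloping algebra of $\un$, as a stable limit of branching
multiplicities. This enters an induction which also needs factorization, fusion, the
exactness of convolution, and the triviality of certain local systems of order two.
For $P=B$ and no twist there are other proofs, based on the semi-infinite IC sheaf
(\cite{Ga}, Section~3.9, and \cite{ADR}). They too start from spherical sheaves on
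the affine Grassmannian of $G$. Twisted and parabolic versions of the semi-infinite
sheaf are studied in \cite{GL} and \cite{DL}.

We use none of these tools. The roots of the dual group appear through a character
sum for $\on{SL}_2$. The Satake equivalence for the Levi subgroup $M$ is needed to
state the theorem. It is used only in the last step, and only through the dimensions
of weight spaces.

\subsubsection{}
To explain the method, take $P=B$ and work over $\Fq$. Restrict the IC sheaf of the
Zastava space to the zero section. Let $b$ and $a$ be the generating series of the
traces of Frobenius on the $*$-restriction and on the $!$-restriction. The Zastava
space contracts onto its zero section, so $a$ is a sum over the fibres of the
contraction. The stalks along these fibres are again given by $b$, and one finds
$$
a=\frac{L_0}{L_1}\,b,\qquad\text{where}\quad
L_i=\prod_{x\in X}\prod_{\nu}\frac1{1-q_x^{-i}e_x^{\nu}}
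$$
and $\nu$ runs over the positive roots of the dual group. The factor $L_0/L_1$ is the
Gindikin--Karpelevich integral. Now $a$ is Verdier dual to $b$, and $b-1$ has negative
weights. These conditions determine $b$ by induction on the degree. The pair $a=L_0$,
$b=L_1$ satisfies them, so $b=L_1$. For general $P$ we do the same after taking the
constant term from $M$ to the maximal torus.

\subsubsection{}
The closest earlier argument is that of Braverman, Finkelberg and Kazhdan (\cite{BFK},
Section~3). They make this point count for $P=B$ without twist, and use it in the
opposite direction, to deduce the Gindikin--Karpelevich formula from the known stalks.
See \cite{Wa} for related parabolic computations. The uniqueness argument is the one
by which Kazhdan and Lusztig \cite{KL} treat Schubert varieties. The metaplectic
Gindikin--Karpelevich formula is due to Kazhdan--Patterson \cite{KP} and McNamara
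\cite{Mc}; we prove it by the classical reduction to rank one. The local model, its
contraction and the resulting purity are taken from \cite{BFGM}. Our contribution is
to show that these ingredients already determine the sheaf.

\section{Main results}

\subsubsection{Notations}
Let $k$ be an algebraically closed field, and $X$ a smooth projective connected curve
over $k$ with a square root $\cE_X$ of its canonical bundle. Let $G$ be simple and
simply-connected, with Lie algebra $\gg$ and dual Coxeter number $\check h$. Fix a
maximal torus, a Borel and a proper parabolic subgroup $T\subset B\subset P$. Let
$M\supset T$ be the Levi subgroup, $W_M$ its Weyl group, and $U,U^-$ the unipotent
radicals of $P$ and of the opposite parabolic $P^-$.

The coweight lattice is $\Lambda$, the coroot attached to a root $\check\alpha$ is
$\alpha$, and $\Lambda^{pos}$ is the semigroup spanned by the positive coroots. Let
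$\Lambda_{G,P}$ be the quotient of $\Lambda$ by the coroots of $M$, and
$\Lambda_{G,P}^{pos}$ the image of $\Lambda^{pos}$. For $\theta\in\Lambda_{G,P}$ put
$d_\theta=\<\theta,2\check\rho-2\check\rho_M\>$. The $W$-invariant form $\iota$ on
$\Lambda$ is normalized by $\iota(\alpha,\alpha)=2$ for short coroots. One has
(\cite{FL}, Section~2.1)
\begin{equation}\label{eq_iota}
\sum_{\check\alpha>0}\<\lambda,\check\alpha\>\<\mu,\check\alpha\>=\check h\,\iota(\lambda,\mu),
\qquad
\iota(\alpha,\mu)=\tfrac12\iota(\alpha,\alpha)\<\mu,\check\alpha\>.
\end{equation}

Fix $n\ge1$ such that $N=2\check hn$ is invertible in $k$, a prime $\ell$ invertible
in $k$, and an injective character $\zeta:\mu_N(k)\to\Qlb^*$. Let $n_\alpha$ be the
denominator of $\iota(\alpha,\alpha)/2n$, and set
$$
R=\{n_\alpha\alpha\mid \check\alpha\ \text{is a root of}\ U\}.
$$
This is a $W_M$-stable subset of $\Lambda^{pos}$. It lies in
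$\Lambda^\sharp=\{\mu\mid\iota(\mu,\Lambda)\subset n\ZZ\}$, and by (\ref{eq_iota})
\begin{equation}\label{eq_even}
\iota(\nu,\nu)\in2n\ZZ,\qquad\iota(\nu,\nu')\in n\ZZ\qquad(\nu,\nu'\in R).
\end{equation}

Let $\xi$ be an injective character of $\mu_N(k)$. Given a line bundle on a stack, a
\emph{$\xi$-twisted complex} is a $\Qlb$-complex on the gerbe of its $N$-th roots, on
which $\mu_N$ acts by $\xi$. An $N$-th root of the line bundle, in particular a
trivialization, defines a twisted local system of rank one. Verdier duality $\DD$
exchanges $\xi$ and $\xi^{-1}$.

Let $\cL$ be the line bundle on $\Bun_G$ with fibre
$\det\RG(X,\gg\otimes\cO)\otimes\det\RG(X,\gg_\cF)^{-1}$. Its inverse images, for
example to $\Bun_M$ and $\Gr_M$, are also denoted $\cL$. If $\cF_G$ is induced from a
torsor under a parabolic subgroup, and $\cF'$ is the associated torsor under the Levi
quotient, then filtering $\gg$ gives
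\begin{equation}\label{eq_filtr}
\cL_{\cF_G}=\cL_{\cF'}.
\end{equation}

\subsubsection{The stack and its strata}
We recall (\cite{BFGM}, Section~1). A point of $Y=\Bunt_P$ consists of torsors
$\cF_G,\cF_M$ and embeddings of coherent sheaves $V^U_{\cF_M}\to V_{\cF_G}$,
$V\in\Rep(G)$, subject to the Pl\"ucker relations. Saturating the embeddings gives a
$P$-reduction $\cF'_P$ of $\cF_G$, with Levi quotient $\cF'_M$. The torsor $\cF_M$ is
a \emph{positive} modification of $\cF'_M$. This means that at each point of $X$ it
lies in the closed subset $\Gr_M^+\subset\Gr_M$ formed by the orbits of those
$t^\lambda$ for which $W_M\lambda\subset\Lambda^{pos}$. We call this modification the
\emph{defect}. It determines a point of the scheme $X^\theta$ of
$\Lambda_{G,P}^{pos}$-valued divisors of some degree $\theta$. The points without
defect form the open substack $\Bun_P$.

Let $\cM^\theta$ be the scheme of positive modifications of degree $\theta$ of the
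trivial $M$-torsor, denoted $\on{Mod}_M^{+,\theta}$ in \cite{BFGM}. It is projective
over $X^\theta$. Its fibre over $\sum\theta_ix_i$, with distinct $x_i$, is the product
of the components $\Gr_M^{+,\theta_i}$ of $\Gr^+_M$. The group scheme $M_{X^\theta}$
of maps from the formal neighbourhood of the divisor to $M$ acts on
$(\cM^\theta,\cL)$.

Let $\gU$ be an unordered decomposition $\theta=\sum\theta_i$ into $|\gU|$ nonzero
elements of $\Lambda_{G,P}^{pos}$. It defines a stratum $\oX^\gU\subset X^\theta$, its
preimage $\cM^\gU\subset\cM^\theta$, and a stratum
$$
Y_\gU=\Bun_P\times_{\Bun_M}\cH_M^{+,\gU}\subset Y.
$$
Here $\cH_M^{+,\gU}$ is the version of $\cM^\gU$ in which the trivial torsor is
replaced by a variable $\cF'_M$ (\cite{BFGM}, Proposition~1.9).

Let $\cN$ be the line bundle on $Y$ with fibre $\cL_{\cF_M}\otimes\cL_{\cF_G}^{-1}$.
By (\ref{eq_filtr}) it is trivialized over $\Bun_P$, and its restriction to $Y_\gU$ is
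the bundle $\cL$ of the defect. Let $\IC_{Y,\xi}$ be the intermediate extension of the
resulting $\xi$-twisted local system on $\Bun_P$. The stack $\Bunt_{\tilde P}$ of
\cite{Ly} classifies a point of $Y$ and $N$-th roots of $\cL_{\cF_M}$ and
$\cL_{\cF_G}$. Taking their ratio maps it to the gerbe of roots of $\cN$, and
$\IC_\zeta$ is the inverse image of $\IC_{Y,\zeta^{-1}}$.

\subsubsection{The functor $\Loc$}\label{s_Loc}
Let $\check M_n\subset\check G_n$ be the metaplectic dual groups. The
$\check M_n$-module $\un$ has the set of weights $R$, each with multiplicity one
(\cite{FL}, Theorem~2.9). By (\cite{FL}, Sections~4.1--4.2) there is an equivalence
$\Loc_\xi$ from $\Rep(\check M_n)$ to the equivariant $\xi$-twisted perverse sheaves
on $\Gr_M$. We need two of its properties.
\begin{itemize}
\item An irreducible module goes to the intermediate extension of a rank one local
system of finite order on the orbit given by its highest weight.
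\item Let $S^\mu\subset\Gr_M$ be the semi-infinite orbit of $t^\mu$ for $B\cap M$. The
cohomology $H^*_c(S^\mu,\Loc_\xi(V))$ is concentrated in degree
$\<\mu,2\check\rho_M\>$, and its dimension is the multiplicity of $\mu$ in $V$.
\end{itemize}

Write $V_\theta$ for the sum of the weight spaces of $V$ lying over $\theta$. Suppose
that $\Loc_\xi(V)$ is supported on $\Gr_M^+$, as is the case for $V=\Sym^i\un$. Then
$\Loc^\gU_\xi(V)$ is the perverse sheaf on $\cM^\gU$ with fibres
$\boxtimes_i\Loc_\xi(V_{\theta_i})[|\gU|]$. As in (\cite{Ly}, Section~4.5), these fibres
are put in a family by the unique equivariance of $\Loc_\xi(V)$ under changes of a
coordinate $t$ together with a square root of $dt$ in $\cE_X$. Permutations of the
points act without signs on the local systems on the orbits. Since the orbits over
$\theta$ have dimension $\equiv d_\theta\bmod2$, this is the usual symmetry of
$\boxtimes_i(\Loc_\xi(V_{\theta_i})[-d_{\theta_i}])$. The definition extends to modules
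graded in even degrees. Finally, $\Loc^\gU_{\Bun_P,\xi}(V)$ is the twisted product of
$\IC(\Bun_P)$ and $\Loc^\gU_\xi(V)$, a complex on $Y_\gU$.

\begin{Th}[\cite{Ly}, Theorem~4.1]\label{Th_main}
For every $\theta\in\Lambda_{G,P}^{pos}$ and every decomposition $\gU$ of $\theta$,
the $*$-restriction of $\IC_\zeta$ to the stratum over $Y_\gU$ is isomorphic to
$$
\Loc^\gU_{\Bun_P,\zeta^{-1}}\Bigl(\bigoplus_{i\ge0}\Sym^i(\un)[2i]\Bigr)[-|\gU|].
$$
In particular, it is zero unless each part of $\gU$ lies in the image of
$\Lambda^\sharp$.
\end{Th}

The last assertion follows from the first, because $R\subset\Lambda^\sharp$. We prove
the first for $\IC_{Y,\xi}$ and all injective $\xi$ at once, and omit $\xi$ from the
notation when possible. Section~\ref{S_GK} computes an integral, and
Section~\ref{S_Z} turns it into an equation for the stalks. Section~\ref{S_proof}
solves the equation and proves the theorem over $\bar{\mathbb F}_q$ on quasi-compact
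open substacks. Appendix~\ref{S_app} removes these two restrictions.

\subsubsection{General results used}\label{s_general}
Besides the trace formula we use the following.

(A) Mixed complexes on a scheme of finite type over $\Fq$ with the same trace functions
over all finite extensions have the same class in the Grothendieck group (\cite{La},
Th\'eor\`eme~1.1.2). A complex is pure of weight $0$ if and only if each $\pH^i$ is
pure of weight $i$. In that case it becomes a direct sum of shifted simple perverse
sheaves over $\bar{\mathbb F}_q$ (\cite{BBD}, 5.3.8, 5.4.4, 5.4.5). Hence a pure
complex of weight $0$ is determined over $\bar{\mathbb F}_q$ by its trace functions.
The same holds on the quotient of a scheme by a connected affine group. For the first
assertion one pulls back to the scheme; for the splitting see (\cite{Su1},
Theorems~3.11, 3.12).

(B) Let $\Gm$ act on a scheme, and let $K$ be a monodromic complex. Write $\gp_\pm$
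for the maps from the attractor and the repeller to the scheme, and $\gq_\pm$ for their
maps to the fixed locus. Then $\gq_{\pm*}\gp_\pm^!K\cong\gq_{\mp!}\gp_\mp^*K$
(\cite{Br}, Theorem~1; \cite{Ri}). In particular, if the action contracts the scheme
along a map $\pi$ onto a section $\gs$, then $\gs^!K\cong\pi_!K$ and
$\gs^*K\cong\pi_*K$.

These statements apply to twisted complexes, which are complexes on the punctured line
bundle with Kummer monodromy along its fibres. For (B), given a component of the fixed
locus, multiply the action on the line bundle by the character which makes it trivial
over that component. An equivariant twisted complex is monodromic for the new action.

(C) Let $\mu$ be $M$-dominant, and $\Gr_M^\mu$ the orbit of $t^\mu$. The intersection
$S^\lambda\cap\Gr_M^\mu$ has dimension at most $\<\lambda+\mu,\check\rho_M\>$. It is
empty unless $\lambda$ lies in the convex hull of $W_M\mu$, and it is a point if
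$\lambda=w_0^M\mu$ (\cite{MV}, Theorem~3.2; \cite{NP}).

\section{The Gindikin--Karpelevich formula}\label{S_GK}

\subsection{Definitions}
Until the end of Section~\ref{S_proof}, $X$ and $\cE_X$ are defined over a finite
field $\Fq$ of characteristic $p$, and $G$ is split. Enlarging $\Fq$, assume that
$N\mid q-1$ and that
\begin{equation}\label{eq_q}
\text{every element of $\Fp^*$ is an $N$-th power in $\Fq$.}
\end{equation}
Everything said about $\Fq$ applies to its finite extensions. Fix $q^{1/2}$ and write
$K\{i\}=K[i](i/2)$. The IC sheaves and the sheaves $\Loc(V)$, $\Loc^\gU(V)$ are
normalized to have weight $0$.

Put $A=\Fq^*/(\Fq^*)^N$. The trace function of a $\xi$-twisted complex depends on a
point and on a nonzero vector in the line over it, taken modulo $N$-th powers. It
transforms under $A$ by an injective character $\chi$, determined by $\xi$. By
(\ref{eq_q}), the signs occurring in isomorphisms of determinant lines have no effect.

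Let $\AA\supset\OO$ be the adeles and the integral adeles of $X$. Let $\hat G$ be the
group of pairs $(g,l)$, where $g\in G(\AA)$ and $l$ is a generator of
$\cL_g=\det(\gg(\OO):g\gg(\OO))$ modulo $N$-th powers. This is a central extension of
$G(\AA)$ by $A$, split over $G(\OO)$. Let $\hat M$ be the preimage of $M(\AA)$. The
adelic points of a unipotent subgroup form a nilpotent group whose exponent is a power
of $p$, so the extension splits over it in a unique way. By uniqueness, these splittings
agree with each other, with conjugation and with the splitting over $G(\OO)$, and they
are the ones given by (\ref{eq_filtr}).

For each closed point $x$, with residue field of order $q_x$, choose a uniformizer
$t_x$ such that $dt_x$ is the square of a generator of $\cE_X$. The line
$\cL_{t_x^\lambda}$ is the norm of a line obtained by extension of scalars from the
corresponding line for $\Fp((t))$. So it has a generator coming from $\Fp$, and by
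(\ref{eq_q}) all such generators give the same element $t_x^\lambda\in\hat G$. It
follows that $\lambda\mapsto t_x^\lambda$ is a homomorphism.

For a $\Lambda$-valued divisor $D=\sum\lambda_xx$ put $t^D=\prod t_x^{\lambda_x}$. Let
$e^D=\prod e_x^{\lambda_x}$ be a formal exponential. We compute in the ring of formal
series in the $e^D$ with $D$ taking values in $\Lambda^{pos}$, with the monomials
inverted. The degree of $e^D$ is the image of $\deg D$ in $\Lambda_{G,P}$. Set
$$
L_i=\prod_x\prod_{\nu\in R}(1-q_x^{-i}e_x^\nu)^{-1}\qquad(i=0,1).
$$
The part of degree $0$ of $L_i$ is $1$.

Let $B'\supset T$ be a Borel subgroup, with unipotent radical $U'$ and half sum of
roots $\check\rho_{B'}$. Define a function on $\hat G$ by
$$
\phi_{B'}(u\,t^Dg\,z)=\chi(z)^{-1}q^{-\<\deg D,\check\rho_{B'}\>}e^D
\qquad(u\in U'(\AA),\ g\in G(\OO),\ z\in A).
$$
It is well defined by the Iwasawa decomposition and the uniqueness of the splittings.

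\begin{Pp}\label{Pp_GK}
If $T\subset B'\subset P$ then
$$
\sum_{u\in U^-(\AA)/U^-(\OO)}\phi_{B'}(u)=L_0/L_1.
$$
\end{Pp}

\subsection{Proof of Proposition~\ref{Pp_GK}}
Both sides are products over $x$. Fix $x$, write $F\supset O$ for its local field and
ring, and drop $x$ from $q_x,t_x,e_x$. The norm identifies the group $A$ of the residue
field with that of the ground field. Haar measures give volume $1$ to the $O$-points.

\Step1 Let $B'\supset T$ be any Borel subgroup, and $\check\alpha$ a root of $U$ which
is simple for $B'$. Let $y(f)$, $f\in F$, be the root subgroup of $-\check\alpha$. We
claim that
$$
\int_F\phi_{B'}(y(f))\,df=c_\alpha,\qquad\text{where}\quad
c_\alpha=\frac{1-q^{-1}e^{n_\alpha\alpha}}{1-e^{n_\alpha\alpha}}.
$$
The elements $f\in O$ contribute $1$. Let $f$ have a pole of order $j\ge1$. The Iwasawa
decomposition in $\on{SL}_2$ gives $y(f)\in U'(F)\,t^{j\alpha}G(O)\,z(f)$ for some
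$z(f)\in A$. The polar parts of such $f$ form the variety $\Gm\times\AA^{j-1}$, the
first coordinate being the leading coefficient $f_0$. On this variety $z$ is
represented by the ratio of the two trivializations of $\cL$ which (\ref{eq_filtr})
gives for $B'$ and for its opposite. This ratio is an invertible function defined over
$\Fp$. So it equals $f_0^w$ for some $w\in\ZZ$, up to a factor in $\Fp^*$.

To find $w$, let $T$ act. It acts on $f_0$ by $-\check\alpha$, and trivially on the
fibre of $\cL$ at $1$. By (\ref{eq_iota}), it acts on the fibre at $t^{j\alpha}$ by
$$
\pm\sum_{\check\beta}\<j\alpha,\check\beta\>\check\beta
=\pm\check h\,j\,\iota(\alpha,\alpha)\,\check\alpha,
$$
the sum being over all roots. Thus $w=\pm\check hj\iota(\alpha,\alpha)$, which is
divisible by $N$ exactly when $n_\alpha\mid j$. The sum of $\chi(z(f))^{-1}$ over the
polar parts of order $j$ is therefore $q^j-q^{j-1}$ if $n_\alpha\mid j$, and $0$
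otherwise. Since $\<\alpha,\check\rho_{B'}\>=1$, the integral is
$1+(1-q^{-1})\sum_{i\ge1}e^{in_\alpha\alpha}=c_\alpha$.

\Step2 Let $B''$ be obtained from $B'$ by the reflection in $\check\alpha$. The function
$g\mapsto\int_F\phi_{B'}(y(f)g)\,df$ is right invariant under $G(O)$, and left
invariant under the unipotent radical of $B''$. Left translation by $t^\lambda$
multiplies it by $q^{-\<\lambda,\check\rho_{B'}-\check\alpha\>}e^\lambda$, and
$\check\rho_{B'}-\check\alpha=\check\rho_{B''}$. So it is a multiple of $\phi_{B''}$,
and by Step~1 it equals $c_\alpha\phi_{B''}$.

\Step3 Join $B'\subset P$ to the Borel subgroup $(B'\cap M)U^-$ by a minimal chain of
adjacent Borel subgroups. Each root of $U$ changes sign exactly once along the chain,
and $U^-$ is the product of the corresponding root subgroups. Integrating over them one
after another, we get $\int_{U^-(F)}\phi_{B'}=\prod c_\alpha$, the product over the roots
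of $U$. This is the factor of $L_0/L_1$ at $x$.

To justify the iterated integration, first do the same computation with $\chi$ replaced
by $1$. All terms are then nonnegative, and the result shows that each coefficient is a
finite sum. \qed

\section{Zastava spaces}\label{S_Z}

\subsection{Definitions}\label{s_Zdef}
We use only the geometry of these spaces (\cite{BFGM}, Sections~2, 3 and 5.1). The
Zastava space $Z^\theta$ is a scheme of finite type. Its $\Fq$-points are the pairs
$$
(m,u)\in M(\AA)/M(\OO)\times U^-(\AA)/U^-(\OO)
$$
such that $m$ has degree $\theta$ and, writing $u\in U(\AA)m'G(\OO)$ with
$m'\in M(\AA)$, the modification $m'^{-1}m$ is positive. Then $m'$ and $m$ are positive
as well. Such a pair gives a point of $Y$ with $\cF_M=m$, $\cF_G=u$ and defect
$m'^{-1}m$. The points without defect form a smooth open subscheme of dimension
$d_\theta$. There are maps
$$
\pi:Z^\theta\to\cM^\theta,\quad\pi(m,u)=m;\qquad
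\gs:\cM^\theta\to Z^\theta,\quad\gs(m)=(m,1).
$$
They are $M_{X^\theta}$-equivariant, and a central cocharacter of $M$ contracts
$Z^\theta$ along $\pi$ onto the closed subscheme $\gs(\cM^\theta)$.

The trivial $M$-torsor in the definition of $Z^\theta$ may be replaced by a variable
one, $\cF^b$. The result is an open substack of $Y\times_{\Bun_G}\Bun_{P^-}$
(\cite{BFGM}, Proposition~3.2). Call $\cF^b$ \emph{good} if $H^1(X,V_{\cF^b})=0$ for
every irreducible $M$-subquotient $V$ of $\on{Lie}U$. Where $\cF^b$ is good, the
projection to $Y$ is smooth (\cite{BFGM}, Lemma~3.7).

By (\ref{eq_filtr}) for $P^-$, the bundle $\cN$ becomes $\pi^*\cL$ on $Z^\theta$. It is
trivialized where there is no defect, so we get an $M_{X^\theta}$-equivariant twisted
sheaf $\IC_{Z^\theta}$. From (B) we have
\begin{equation}\label{eq_contr}
\DD(\gs^*\IC_{Z^\theta,\xi^{-1}})\cong\pi_!\IC_{Z^\theta,\xi},\qquad
\gs^*\IC_{Z^\theta}\cong\pi_*\IC_{Z^\theta}.
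\end{equation}
By the second isomorphism $\gs^*\IC_{Z^\theta}$ has weights both $\le0$ and $\ge0$, so
it is pure. For $\theta\ne0$ it lies in perverse degrees $\le-1$, by the definition of
the intermediate extension.

For a twisted complex $K$ on $\cM^\theta$, let $f_K$ be the trace function of
$K\{-d_\theta\}$, extended by zero to $\hat M/M(\OO)$. Put
$$
b=\sum_\theta f_{\gs^*\IC_{Z^\theta}},\qquad a=\sum_\theta f_{\pi_!\IC_{Z^\theta}}.
$$
These functions are left $M(\OO)$-invariant.

\subsection{The local model}
On $Y$ and on $Z^\theta$, let $I$ be the twisted IC sheaf, shifted and Tate twisted so
that on the locus without defect it is a local system in degree $0$ and of weight $0$.
With this normalization $I$ commutes with smooth inverse images. A point of $Y$ or of
$Z^\theta$ together with a generator of $\cN$ has a defect in
$M(\OO)\backslash\hat M/M(\OO)$. For a point $(m,u)$ of $Z^\theta$ with $m\in\hat M$, it
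is $m'^{-1}m$, where now $u\in U(\AA)m'G(\OO)$ in $\hat G$.

\begin{Lm}\label{Lm_local}
i) At every $\Fq$-point of $Y$ or of $Z^\theta$, the trace of Frobenius on $I$ is the
value of $b$ on the defect.\\
ii) If $\gs^*I$ is pure of weight $0$ over $\cM^\gU$, then $I$ is pure of weight $0$ over
$Y_\gU$.
\end{Lm}

\begin{proof}
Let $\cW^\theta$ classify a good torsor $\cF^b$, a point of the Zastava space attached to
$\cF^b$, and a trivialization of $\cF^b$ on a fixed large multiple of the divisor of this
point. The multiple is chosen so that $M_{X^\theta}$ acts on $(Z^\theta,\cN)$ through the
corresponding jets. We get smooth maps
$$
Y\longleftarrow\cW^\theta\longrightarrow Z^\theta.
$$
They respect the defect, the bundle $\cN$ and its trivialization. So the two inverse
images of $I$ agree.

Pick a cocharacter $\lambda$ of the centre of $M$ which is positive on the roots of $U$.
For any $M$-torsor $\cF$ and any closed point $x$, the torsor $\cF(j\lambda x)$ is good
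for $j\gg0$. In particular every $\Fq$-point of $Z^\theta$ lifts to $\cW^\theta$. It
therefore suffices to prove i) for $Y$. Purity is local, so both assertions can be
checked near a given $\Fq$-point $y$ of $Y$. Let $\theta$ be the degree of its defect.

Suppose first that $\cF'_M$ is good. The group $U$ is a successive extension of
$M$-modules which are subquotients of $\on{Lie}U$, so $\cF'_P$ is induced from $\cF'_M$.
Use the $P^-$-reduction induced from $\cF'_M$, and trivialize $\cF'_M$ near the defect.
This lifts $y$ to a point of $\cW^\theta$ lying over $\gs(m)$, where $m$ represents the
defect. Both assertions follow.

In general we modify $y$ at an auxiliary point, as in (\cite{BG}, Section~5.3). Pick $x$
outside the defect of $y$, and let $Y^x\subset Y$ be the open substack with no defect at
$x$. On $Y^x$ there is a $P$-torsor near $x$. Since
$t_x^\lambda P(\OO_x)t_x^{-\lambda}\subset P(\OO_x)$, regluing this torsor by
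$t_x^{-\lambda}$ is a well-defined map $h:Y^x\to Y^x$. It is a smooth fibration with fibre
the affine space $t_x^{-\lambda}P(\OO_x)t_x^\lambda/P(\OO_x)$. It changes nothing away
from $x$, and by (\ref{eq_filtr}) it changes $\cL_{\cF_M}$ and $\cL_{\cF_G}$ by the same
line. So it preserves the defect, and $h^*I\cong I$. Finally, it replaces $\cF'_M$ by
$\cF'_M(\lambda x)$. The previous case thus applies to $h^j(y)$ for $j\gg0$.
\end{proof}

\subsection{The equation for the stalks}
Let $B_+=B$. Let $B_-$ be the Borel subgroup with $T\subset B_-\subset P$ such that
$B_-\cap M$ is opposite to $B\cap M$. Write $\phi_\pm=\phi_{B_\pm}$. Let $f$ be a function
on $\hat M/M(\OO)$ which transforms by $\chi$ and is supported on positive modifications.
Define its Satake transform by
$$
\Sat_\pm(f)=\sum_{m\in M(\AA)/M(\OO)}f(m)\phi_\pm(m).
$$
There are finitely many terms in each degree.

\begin{Pp}\label{Pp_eq}
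One has $\Sat_\pm(a)=(L_0/L_1)\Sat_\pm(b)$.
\end{Pp}

\begin{proof}
For $m'\in\hat M$ we have
$$
\sum_mb(m'^{-1}m)\phi_\pm(m)=\phi_\pm(m')\Sat_\pm(b).
$$
Indeed, both sides are right $M(\OO)$-invariant in $m'$. They transform in the same way
under left translation by $A$, by the $t^D$ and by the unipotent radical of $B_\pm\cap M$.
And they agree at $m'=1$.

By the trace formula and Lemma~\ref{Lm_local}, $a(m)=\sum_ub(m'^{-1}m)$, where $u$ runs
over $U^-(\AA)/U^-(\OO)$ and $u\in U(\AA)m'G(\OO)$. Since $U\subset B_\pm$, we have
$\phi_\pm(m')=\phi_\pm(u)$. Hence $\Sat_\pm(a)=\sum_u\phi_\pm(u)\Sat_\pm(b)$, and
Proposition~\ref{Pp_GK} applies.
\end{proof}

\section{Proof of Theorem~\ref{Th_main}}\label{S_proof}

\subsection{Constant term}
For $P=B$ the functors defined here are the identity, and this subsection may be skipped.

Let $\cT^\theta\subset\cM^\theta$ be the fixed locus of $T$. Its points are the $t^D$
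lying in $\cM^\theta$, and it is finite over $X^\theta$. A cocharacter which is strictly
dominant for $M$ has the same fixed locus. Let $\gp_\pm,\gq_\pm$ be the corresponding maps
of (B). The fibre of $\gq_\pm$ over $t^D$ is the part of $\cM^\theta$ lying in the
semi-infinite orbit of $t^D$ for $B_\pm\cap M$, and $\gp_\pm^*\cL=\gq_\pm^*\cL$ by
(\ref{eq_filtr}). For an $M_{X^\theta}$-equivariant twisted complex $K$ on $\cM^\theta$ set
$$
\CT_\pm(K)=\gq_{\pm!}\gp_\pm^*K\{\pm\<\deg D,2\check\rho_M\>\}.
$$
The same formula makes sense over any locally closed subscheme of $X^\theta$, and it
commutes with $*$-restriction to such subschemes.

For a twisted complex $K'$ on $\cT^\theta$, let $\tr(K')$ be the series whose coefficient
of $e^D$ is the trace of Frobenius at $t^D$. Since
$2\check\rho_{B_\pm}=(2\check\rho-2\check\rho_M)\pm2\check\rho_M$, the trace formula gives
\begin{equation}\label{eq_trCT}
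\tr(\CT_\pm K)=\Sat_\pm(f_K).
\end{equation}

\begin{Lm}\label{Lm_CT}
The following holds for equivariant mixed complexes over any locally closed subscheme of
$X^\theta$.\\
i) $\DD\CT_\pm\cong\CT_\mp\DD$, and $\CT_\pm$ is exact for the perverse t-structures.\\
ii) If $\CT_\pm K=0$ then $K=0$. Likewise $\Sat_\pm$ is injective on left
$M(\OO)$-invariant functions.\\
iii) $K$ is pure of weight $0$ if and only if $\CT_\pm K$ is.
\end{Lm}

\begin{proof}
The two signs play symmetric roles.

i) The first assertion is (B). Given it, we need only prove right exactness. Let $K$ lie
in perverse degrees $\le0$. Consider a point of $X^\theta$ whose closure has dimension
$c$, and an orbit $\prod\Gr_M^{\mu_i}$ in the geometric fibre over it. Put
$\mu=\sum\mu_i$. By equivariance, the restriction of $K$ to this orbit lies in degrees
$\le-c-\<\mu,2\check\rho_M\>$. By (C), the orbit meets the fibre of $\gq_+$ over $t^D$ in
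dimension $\le\<\mu+\deg D,\check\rho_M\>$. So the stalk of $\CT_+K$ at $t^D$ lies in
degrees $\le-c$. As $\cT^\theta$ is finite over $X^\theta$, this is the required bound.

ii) In some fibre choose an orbit $\prod\Gr_M^{\mu_i}$ which is maximal among those where
$K$ is nonzero. By (C), the fibre of $\gq_+$ over the point $(t^{w_0^M\mu_i})_i$ meets
these orbits in this point only. So $\CT_+K$ is nonzero there. The same argument applies
to functions.

iii) By (B), $\CT_\pm$ is both of the form $\gq_!\gp^*$ and of the form $\gq_*\gp^!$, so it
preserves purity and the weight. Conversely, let $\CT_\pm K$ be pure of weight $0$, and let
$Q$ be the graded piece of weight $w$ of $\pH^i(K)$. It is equivariant, because
$M_{X^\theta}$ has connected fibres. By i), $\CT_\pm Q$ is a subquotient of weight $w$ of
$\pH^i(\CT_\pm K)$. It therefore vanishes for $w\ne i$, and then $Q=0$ by ii).
\end{proof}

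\subsection{The expected answer}
Let $\gB=(r_\nu)_{\nu\in R}$ be a family of nonnegative integers such that
$\sum r_\nu\nu$ lies over $\theta$. Put $|\gB|=\sum r_\nu$ and
$X^\gB=\prod_\nu X^{(r_\nu)}$. The map
$$
i_\gB:X^\gB\to\cT^\theta,\qquad(D_\nu)\mapsto t^D,\quad D=\sum\nu D_\nu,
$$
is finite and generically injective.

\begin{Lm}\label{Lm_root}
The bundle $i_\gB^*\cL$ has an $N$-th root such that, at every point over a finite
extension of $\Fq$, the generator $t^D$ is an $N$-th power.
\end{Lm}

\begin{proof}
Let $(D,D')$ denote the Deligne pairing of the line bundles $\cO(D)$ and $\cO(D')$
(\cite{De}, Sections~6--7). It is symmetric and bimultiplicative, and
$$
(D,D)\cong\det\RG(\cO(D))\otimes\det\RG(\cO(-D))\otimes\det\RG(\cO)^{-2}.
$$
Decompose $\gg$ into root spaces and apply (\ref{eq_iota}). This gives
$$
i_\gB^*\cL^{-1}\cong\bigotimes_\nu(D_\nu,D_\nu)^{\check h\iota(\nu,\nu)}\otimes
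\bigotimes_{\{\nu,\nu'\},\ \nu\ne\nu'}(D_\nu,D_{\nu'})^{2\check h\iota(\nu,\nu')}.
$$
By (\ref{eq_even}) all the exponents are divisible by $N$. Dividing them by $N$ defines
the root.

These isomorphisms are made from relative determinants of lattices and from norms along
the divisors. So at a rational point they are, up to sign, products over $x$ of norms of
isomorphisms attached to the formal disc at $x$. By means of $t_x$, each of the latter
comes by extension of scalars from the disc $\on{Spec}\Fp[[t]]$, with divisors supported
at the origin. For that disc the generator $t^\lambda$ differs from an $N$-th power by an
element of $\Fp^*$. We conclude by (\ref{eq_q}).
\end{proof}

Let $\cK_\gB$ be the $\xi$-twisted local system defined by this root. Its trace at each
$t^D$ is $1$. Set
$$
C_\gB=i_{\gB*}\cK_\gB\{2|\gB|\},\qquad C^\theta=\bigoplus_\gB C_\gB.
$$
Each $C_\gB$ is pure of weight $0$, and is a simple perverse sheaf placed in degree
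$-|\gB|$. Since $X^\gB$ is smooth of dimension $|\gB|$, we have
$\DD C_{\gB,\xi^{-1}}=i_{\gB*}\cK_{\gB,\xi}$. Counting the families $(D_\nu)$ with a given
$D$, we get
\begin{equation}\label{eq_trC}
\sum_\theta\tr(C^\theta_\xi)=L_1,\qquad\sum_\theta\tr(\DD C^\theta_{\xi^{-1}})=L_0.
\end{equation}

\subsection{Induction}

\begin{Pp}\label{Pp_key}
The complexes $\CT_\pm(\gs^*\IC_{Z^\theta})$ and $C^\theta$ have the same class in the
Grothendieck group of mixed twisted complexes on $\cT^\theta$. In particular,
$\Sat_\pm(b)=L_1$.
\end{Pp}

\begin{proof}
We argue by induction on $\theta$, for both signs and all $\xi$. For $\theta=0$ all the
spaces are points. Let $\theta\ne0$, and put
$$
\Delta_{\pm,\xi}=[\CT_\pm(\gs^*\IC_{Z^\theta,\xi})]-[C^\theta_\xi].
$$
By (\ref{eq_trCT}) and (\ref{eq_trC}), $\tr(\Delta_{\pm,\xi})$ is the part of degree
$\theta$ of $\Sat_\pm(b)-L_1$. By (\ref{eq_contr}) and Lemma~\ref{Lm_CT},
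$\tr(\DD\Delta_{\mp,\xi^{-1}})$ is the part of degree $\theta$ of $\Sat_\pm(a)-L_0$.
Proposition~\ref{Pp_eq} gives
$$
\Sat_\pm(a)-L_0=(L_0/L_1)\,(\Sat_\pm(b)-L_1).
$$
By induction the last factor has no terms of degree less than $\theta$, and $L_0/L_1$ is
$1$ in degree $0$. So the two traces are equal. This holds over every finite extension of
$\Fq$, and (A) gives
$$
\Delta_{\pm,\xi}=\DD\Delta_{\mp,\xi^{-1}}.
$$
Both complexes in the definition of $\Delta_{\pm,\xi}$ are pure of weight $0$ and lie in
perverse degrees $\le-1$. So the left side is a combination of simple perverse sheaves of
weights $\le-1$. For the same reason the right side is a combination of simple perverse
sheaves of weights $\ge1$. Hence both sides vanish.
\end{proof}

\subsection{End of the proof}\label{s_end}
Fix $\gU$. On $\cM^\gU$ consider the complexes
$$
K=\gs^*\IC_{Z^\theta}|_{\cM^\gU},\qquad
E=\Loc^\gU\Bigl(\bigoplus_i\Sym^i(\un)\{2i\}\Bigr)\{-|\gU|\}.
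$$
The second is pure of weight $0$ by construction.

\Step1 \emph{$K$ is pure of weight $0$.} The pure complex $\CT_+(\gs^*\IC_{Z^\theta})$ has
the class of $C^\theta$. Comparing weights, we see that it is a successive extension of the
complexes $C_\gB$. The preimage of $\oX^\gU$ in $X^\gB$ is a union of diagonal strata, each
with exactly $|\gU|$ distinct points. None of them meets the closure of another, so this
preimage is smooth up to a universal homeomorphism. Hence the restriction of $C_\gB$ over
$\oX^\gU$ is pure of weight $0$. The same is then true of $\CT_+K$, and
Lemma~\ref{Lm_CT}~iii) applies.

\Step2 \emph{After enlarging $\Fq$, one has $f_K=f_E$.} Let $V$ be irreducible with highest
weight $\lambda$. The group $H_c^{\<\mu,2\check\rho_M\>}(S^\mu,\Loc(V))$ is a quotient of the
cohomology of $S^\mu\cap\Gr_M^\lambda$ in the top degree allowed by (C), with coefficients
in a local system of finite order. The reason is that smaller orbits do not contribute in
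this degree. So Frobenius acts with finite order on
$H^*_c(S^\mu,\Loc(V))\{\<\mu,2\check\rho_M\>\}$. Only finitely many pairs $(V,\mu)$ occur in
$E$. We enlarge $\Fq$ so that all these actions are trivial.

Consider a rational point $\sum\theta_xx$ of $\oX^\gU$. Frobenius permutes cyclically the
tensor factors belonging to the geometric points over $x$. So on the fibre over this point,
$f_E$ is the product over $x$ of the trace functions of
$$
\bigoplus_i\Loc\bigl((\Sym^i\un)_{\theta_x}\bigr)\{2i-d_{\theta_x}\},
$$
taken over the residue field of $x$ in the coordinate $t_x$. By Section~\ref{s_Loc}, the
Satake transform of this factor is $\sum_iq_x^{-i}\on{ch}(\Sym^i\un)_{\theta_x}$, where
characters are written in the variables $e_x^\mu$. This is the part of
$\prod_{\nu\in R}(1-q_x^{-1}e_x^\nu)^{-1}$ lying over $\theta_x$. Hence $\Sat_+(f_E)$ is the
part of $L_1$ lying over $\oX^\gU$. By Proposition~\ref{Pp_key}, so is $\Sat_+(f_K)$. Now
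apply Lemma~\ref{Lm_CT}~ii).

\Step3 Let $K_1=\IC_Y|_{Y_\gU}$, and let $K_2$ be the twisted product of $\IC(\Bun_P)$ and
$E$. Thus $K_2$ is the complex of Theorem~\ref{Th_main} with its Tate twists restored. At a
point of $Y_\gU$, let $\delta$ be the dimension of $\Bun_P$ at $\cF'_P$. By Riemann--Roch,
the component of $\Bun_P$ given by the degree of $\cF_M$ has dimension $\delta+d_\theta$. So
$K_1=I\{\delta+d_\theta\}$ near this point.

By Lemma~\ref{Lm_local} and Steps~1 and 2, $K_1$ and $K_2$ are pure of weight $0$ and have the
same trace functions over all finite extensions of $\Fq$. Let $\cU\subset Y_\gU$ be a
quasi-compact open substack. The gerbe over $\cU$ is the quotient of a scheme of finite type
by a connected affine group: add a level structure and pass to the punctured line bundle. By
(A), $K_1$ and $K_2$ become isomorphic on $\cU$ over $\bar{\mathbb F}_q$. Together with
Appendix~\ref{S_app}, this proves Theorem~\ref{Th_main}. \qed

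\begin{Rem}
Over $\bar{\mathbb F}_q$ the argument also describes $\gs^*\IC_{Z^\theta}$ on the whole of
$\cM^\theta$, which is the dual form of (\cite{Ly}, Theorem~5.2). By purity this complex is a
sum of shifted simple perverse sheaves. Let $Q$ be one of them, placed in degree $-j$. The
constituents of $\CT_+Q$ come from the $C_\gB$ with $|\gB|=j$. By Lemma~\ref{Lm_CT}~ii), the
supports of $Q$ and $\CT_+Q$ have the same image in $X^\theta$. So $Q$ is an intermediate
extension from some $\cM^\gU$ with $|\gU|=j$. On this stratum
$\pH^{-j}(K)=\pH^{-j}(E)=\Loc^\gU(\un)$. Hence $\gs^*\IC_{Z^\theta}$ is the direct sum over
$\gU$ of the intermediate extensions of $\Loc^\gU(\un)$, shifted by $[|\gU|]$.
\end{Rem}

\appendix
\section{Arbitrary base field and the whole stratum}\label{S_app}

\subsection{}
Let $k$ be arbitrary. Keep the notation $K_1,K_2$ for the two sides of
Theorem~\ref{Th_main}, and let $\cU\subset Y_\gU$ be a quasi-compact open substack. On $\cU$
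both complexes are obtained from local systems of finite monodromy by finitely many
intermediate extensions, inverse images, shifts and direct sums. The multiplicities in $K_2$
depend only on the root datum and on $n$.

Spread all the data out over a finitely generated subring $k_0\subset k$ containing $\mu_N$,
in which $N\ell$ is invertible. We use the specialization argument of (\cite{BBD},
Section~6.1), extended to stacks in \cite{Su2}. After localizing $k_0$, these operations
commute with passage to a geometric fibre over a closed point of $\on{Spec}k_0$, and the
spaces of morphisms between $K_1$ and $K_2$ are preserved, compatibly with composition. The
residue field of that point is finite. So Section~\ref{s_end} gives
$K_1|_\cU\cong K_2|_\cU$ over $k$.

\subsection{}
Write a connected component of $Y_\gU$ as an increasing union of quasi-compact open substacks
$\cU_0\subset\cU_1\subset\cdots$. On this component $K_2$ is a finite sum of shifted simple
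perverse sheaves. Choose $\cU_0$ so that it meets the support of each of them.

The spaces $H_j=\Hom(K_2|_{\cU_j},K_1|_{\cU_j})$ are finite-dimensional. So the image of
$\varprojlim H_j$ in $H_0$ equals the image of $H_j$ for $j\gg0$, and it contains an
isomorphism. By the Milnor exact sequence, this isomorphism extends to a morphism $K_2\to K_1$
on the whole component.

Over $\cU_j$, identify $K_1$ with $K_2$ by any isomorphism. Our morphism then induces an
endomorphism of each semisimple perverse sheaf $\pH^i(K_2)$. It is invertible over $\cU_0$,
which meets the support of every summand, so it is invertible over $\cU_j$. Hence
$K_2\to K_1$ is an isomorphism. \qed

\begin{thebibliography}{BFGM}

\bibitem[ADR]{ADR} P. Achar, G. Dhillon, S. Riche, Modular intersection cohomology of
Drinfeld's compactifications, arXiv:2505.17953.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque
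100 (1982).

\bibitem[Br]{Br} T. Braden, Hyperbolic localization of intersection cohomology, Transform.
Groups 8 (2003).

\bibitem[BFGM]{BFGM} A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirkovi\'c, Intersection
cohomology of Drinfeld's compactifications, Selecta Math. 8 (2002), 381--418; erratum, 10
(2004), 429--430.

\bibitem[BFK]{BFK} A. Braverman, M. Finkelberg, D. Kazhdan, Affine Gindikin--Karpelevich
formula via Uhlenbeck spaces, arXiv:0912.5132.

\bibitem[BG]{BG} A. Braverman, D. Gaitsgory, Geometric Eisenstein series, Invent. Math. 150
(2002), 287--384.

\bibitem[De]{De} P. Deligne, Le d\'eterminant de la cohomologie, Contemp. Math. 67 (1987).

\bibitem[DL]{DL} G. Dhillon, S. Lysenko, Semi-infinite parabolic IC-sheaf, arXiv:2310.06386.

\bibitem[FFKM]{FFKM} B. Feigin, M. Finkelberg, A. Kuznetsov, I. Mirkovi\'c, Semi-infinite
flags II, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

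\bibitem[FL]{FL} M. Finkelberg, S. Lysenko, Twisted geometric Satake equivalence, J. Inst.
Math. Jussieu 9 (2010).

\bibitem[Ga]{Ga} D. Gaitsgory, The semi-infinite intersection cohomology sheaf II: the Ran
space version, arXiv:1708.07205.

\bibitem[GL]{GL} D. Gaitsgory, S. Lysenko, Metaplectic Whittaker category and quantum groups:
the ``small'' FLE, arXiv:1903.02279.

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, Schubert varieties and Poincar\'e duality, Proc.
Sympos. Pure Math. 36 (1980).

\bibitem[KP]{KP} D. Kazhdan, S. Patterson, Metaplectic forms, Publ. Math. IH\'ES 59 (1984).

\bibitem[La]{La} G. Laumon, Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987).

\bibitem[Ly]{Ly} S. Lysenko, Geometric Eisenstein series: twisted setting, J. Eur. Math. Soc.
19 (2017). Numbering follows the arXiv version.

\bibitem[Mc]{Mc} P. McNamara, Metaplectic Whittaker functions and crystal bases,
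arXiv:0907.2675; Duke Math. J. 156 (2011).

\bibitem[MV]{MV} I. Mirkovi\'c, K. Vilonen, Geometric Langlands duality and representations
of algebraic groups over commutative rings, Ann. of Math. 166 (2007).

\bibitem[NP]{NP} B. C. Ng\^o, P. Polo, R\'esolutions de Demazure affines et formule de
Casselman--Shalika g\'eom\'etrique, J. Algebraic Geom. 10 (2001).

\bibitem[Ri]{Ri} T. Richarz, Spaces with $\Gm$-action, hyperbolic localization and nearby
cycles, J. Algebraic Geom. 28 (2019).

\bibitem[Su1]{Su1} S. Sun, Decomposition theorem for perverse sheaves on Artin stacks over
finite fields, arXiv:1009.4398; Duke Math. J. 161 (2012).

\bibitem[Su2]{Su2} S. Sun, Generic base change, Artin's comparison theorem, and the
decomposition theorem for complex Artin stacks, arXiv:1511.01393; J. Algebraic Geom. 26
(2017).

\bibitem[Wa]{Wa} J. Wang, On an invariant bilinear form on the space of automorphic forms via
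asymptotics, arXiv:1609.00400.

\end{thebibliography}

\end{document}
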